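\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\F}{\mathrm{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\epsilon}{\varepsilon}

\title{Sharp asymptotics for the loss of covariance and of higher moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a random vector in the unit ball of $\R^m$. We construct a partition of $\R^m$ into $k$ sets for which the conditional expectation $Y$ of $X$ satisfies
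\[\|\operatorname{Cov}(X)-\operatorname{Cov}(Y)\|_{\F}\le\frac{1+O(1/\log k)}{\sqrt{4e\log k-2e\log\log k}},\]
and we prove a matching lower bound. The number of sets needed to guarantee a loss of at most $\epsilon$ is therefore $\Theta(\epsilon^{-1}e^{1/(4e\epsilon^2)})$. The work of Jain, Sah, and Sawhney and of Boedihardjo, Strohmer, and Vershynin had determined it only up to a constant factor in the exponent. We obtain equally precise results for the Schatten norms $S_q$, $1<q\le\infty$.

We also show that one partition preserves the moment tensors of all degrees $d$ at once, with the optimal leading constant for every $d$. This constant is largest for $d=2$, whereas the previous bound grew as $4^d$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a random vector in $\R^m$, let $\mc F$ be the sigma-algebra generated by a partition of $\R^m$ into finitely many Borel sets, and put $Y=\E[X\mid\mc F]$. Thus $Y$ replaces $X$ by the centroid of the cell in which it lies. This keeps the mean but shrinks the covariance matrix:
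\begin{equation}\label{eq:total}
\Sigma_X-\Sigma_Y=\E XX^T-\E YY^T=\E(X-Y)(X-Y)^T\succeq0.
\end{equation}
The matrix \eqref{eq:total} is called the \emph{covariance loss}. It is the average, over the cells, of the covariance matrix of $X$ conditioned on the cell, and it decreases in the Loewner order when $\mc F$ is enlarged.

Boedihardjo, Strohmer, and Vershynin \cite{BSV21} asked how small the loss can be made with $k$ cells when $\|X\|_2\le1$. In the Frobenius norm, they proved an upper bound of order $\sqrt{\log\log k/\log k}$ in every dimension, and gave an example in which the loss is at least $1/(80\sqrt{\log k})$. (All logarithms are natural.) Jain, Sah, and Sawhney \cite[Theorem~1.1]{JSS22} then established the correct order of magnitude,
\[\|\Sigma_X-\Sigma_Y\|_{\F}\le\frac{C}{\sqrt{\log k}}.\]
The best constant we are aware of comes from a later argument of Boedihardjo, Strohmer, and Vershynin \cite{BSV23}. Their Corollary~5.1, with the remark following their Theorem~3.1, gives asymptotically $C=\frac\pi2\sqrt{\log2}\approx1.31$. Since $k$ enters through its logarithm, the remaining gap is substantial: the number of cells needed for a loss of $\epsilon$ was only known to lie between roughly $\exp(\epsilon^{-2}/6400)$ and $\exp(1.71\,\epsilon^{-2})$.

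Our main result identifies the optimal constant as $1/(2\sqrt e)\approx0.303$ and also gives the second-order term. Throughout, we write
\[\Lambda_k:=\log k-\tfrac12\log\log k.\]

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for all $k\ge3$. If $X$ is a random vector in $\R^m$ with $\|X\|_2\le1$ almost surely, then there is a partition of $\R^m$ into at most $k$ sets for which
\[\|\Sigma_X-\Sigma_Y\|_{\F}\le\frac{1+C/\log k}{\sqrt{4e\Lambda_k}}.\]
Conversely, if $X$ is uniform on the unit sphere of $\R^n$ with $n=\lceil4\Lambda_k\rceil$, then every partition into at most $k$ sets satisfies
\[\|\Sigma_X-\Sigma_Y\|_{\F}\ge\frac{1-C/\log k}{\sqrt{4e\Lambda_k}}.\]
\end{theorem}

Equivalently, the least number of cells that guarantees a loss of at most $\epsilon\in(0,1)$ in all dimensions is, up to an absolute constant factor,
\[\frac1\epsilon\exp\Big(\frac1{4e\epsilon^2}\Big).\]
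Theorem~\ref{thm:main} is the case $q=2$ of the next result. Here $\|\cdot\|_{S_q}$ is the $\ell_q$ norm of the singular values.

\begin{theorem}\label{thm:schatten}
Let $1<q\le\infty$ and $1/p+1/q=1$. There is a constant $C_q$ such that the following holds for all $k\ge3$. If $\|X\|_2\le1$ almost surely, then some partition into at most $k$ sets satisfies
\[\|\Sigma_X-\Sigma_Y\|_{S_q}\le\Big(1+\frac{C_q}{\log k}\Big)(2ep\Lambda_k)^{-1/p}.\]
If $X$ is uniform on the unit sphere of $\R^n$ with $n=\lceil2p\Lambda_k\rceil$, then every partition into at most $k$ sets satisfies the reverse inequality with $-C_q$ in place of $C_q$.
\end{theorem}

For instance, the optimal loss in the operator norm is $(1+o(1))/(2e\log k)$. The order of magnitude in Theorem~\ref{thm:schatten} is what one would predict from Eldan's measure decomposition \cite{Eld20} (see also \cite{EM21}), in which mutual information takes the place of $\log k$. The point here is the precise value, for a fixed number of cells.

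We next consider higher moments. For a tensor, $\|\cdot\|_{\F}$ denotes the $\ell_2$ norm of the entries. The tensorization principle of \cite[Theorem~3.10]{BSV21} turns a bound on the covariance loss into a bound for degree $d$ at the cost of a factor $4^d$, which leads to the estimate $\|\E X^{\otimes d}-\E Y^{\otimes d}\|_{\F}\le4^dC/\sqrt{\log k}$ of \cite{JSS22}. This says nothing once $d$ is a large multiple of $\log\log k$. We show that the degree costs nothing at all. For $d\ge2$, define $\kappa_d>0$ by
\begin{equation}\label{eq:kappa}
\kappa_d^2:=\max_{0\le s\le1}\binom d2s^2(1-s)^{d-2}.
\end{equation}
The maximum is attained at $s=2/d$. It is a binomial probability, so $\kappa_d\le1$. We have $\kappa_2=1$, $\kappa_3=2/3$, and $\kappa_d\to\sqrt2/e$ as $d\to\infty$.

\begin{theorem}\label{thm:moments}
There is an absolute constant $C$ such that the following holds for all $k\ge3$. If $X$ is a random vector in $\R^m$ with $\|X\|_2\le1$ almost surely, then there is a partition of $\R^m$ into at most $k$ sets for which, simultaneously for all $d\ge2$,
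\begin{equation}\label{eq:moments}
\|\E X^{\otimes d}-\E Y^{\otimes d}\|_{\F}\le\frac{\kappa_d}{\sqrt{4e\log k}}+\frac{C}{(\log k)^{3/5}}.
\end{equation}
The bound persists if $\mc F$ is replaced by any larger sigma-algebra on the underlying probability space. Conversely, for each $d\ge2$ there is a random unit vector $X$ for which the left side of \eqref{eq:moments} is at least $(1-C/\log k)\kappa_d/\sqrt{4e\log k}$ for every partition into at most $k$ sets.
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:schatten} are proved in Section~\ref{sec:covariance}, and Theorem~\ref{thm:moments} in Section~\ref{sec:moments}. We do not claim that the exponent $3/5$ in \eqref{eq:moments} is optimal, or that our dimension-free bounds are attained in dimensions below those of the stated examples.

\begin{remark}
The leading constant in Theorem~\ref{thm:main} survives under the weaker hypothesis $\E\|X\|_2^{2+\eta}\le1$, for any fixed $\eta>0$. Indeed, put $\ell=\lceil\log k\rceil$ and cut $\{\|x\|_2^2<\ell^{2/\eta}\}$ into $\ell^{O_\eta(1)}$ shells, on each of which $\|x\|_2^2$ varies by at most $1/\ell$. The exterior contributes at most $1/\ell$ to the loss. Applying Theorem~\ref{thm:main} on each rescaled shell gives a total loss of $(1+o(1))/\sqrt{4e\log k}$.

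For $\eta=0$ there is no decay at all. Let $X\in\R$ equal $M^j$ with probability $M^{-2j}/(2k)$ for $1\le j\le2k$, and $0$ otherwise, so that $\E X^2=1$. In any partition into $k$ sets, at least $k$ atoms share a cell with a smaller atom. Each of them contributes $(1-o(1))/(2k)$ to the loss as $M\to\infty$.
\end{remark}

\subsection{Applications to anonymous synthetic data}
The motivation in \cite{BSV21,JSS22} is microaggregation. One splits data points $x_1,\dots,x_n$ in the unit ball into groups and releases, in place of $x_i$, the average $y_i$ of its group. If every group has at least $g$ members, the release is $g$-anonymous in the sense of \cite{Swe02}. For $3\le k\le n$ and $g=\lfloor n/k\rfloor$, Theorem~\ref{thm:moments} yields a $g$-anonymous release such that
\[\Big\|\frac1n\sum_{i=1}^nx_i^{\otimes d}-\frac1n\sum_{i=1}^ny_i^{\otimes d}\Big\|_{\F}\le\frac{\kappa_d}{\sqrt{4e\log k}}+\frac{C'}{(\log k)^{3/5}}\qquad\text{for all }d\ge2.\]
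To see this, we may assume that $k$ is large. Apply the theorem to the empirical distribution with $\lfloor k/\log k\rfloor$ cells. Split each cell into groups of size $g$ and a remainder of size less than $g$. This refinement still satisfies the bound. Now merge all the remainders with one of the full groups. At most $2n/\log k$ of the $y_i$ change, so each moment tensor moves by at most $4/\log k$.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:schatten}}\label{sec:covariance}

The constant is suggested by rate-distortion theory. Quantizing the sphere in $\R^n$ with $k$ points leaves a mean squared error of about $k^{-2/n}$. Spread evenly over $n$ directions, this gives a Frobenius loss of $k^{-2/n}/\sqrt n$, which is largest at $n=4\log k$. Our task is to show that no distribution is worse.

We select the cells one at a time. Each new cell is a ball for a quadratic form determined by the loss accumulated so far, and so has small variance in the directions where that loss is large. This is an instance of Blackwell's approachability argument \cite{Bla56}. Finding a sufficiently heavy ball is a fractional version of covering an ellipsoid by Euclidean balls. The exponent $\frac12\sum_i\log_+w_i$ that appears below is the classical reverse water-filling formula \cite[Chapter~10]{CT06}, which Dumer, Pinsker, and Prelov \cite{DPP04} showed to be the leading term in the entropy of an ellipsoid. Gaussian random codebooks, which we use, are also standard; see \cite{HOP26} for a recent application to weighted squared error. We need the mass of the ball up to a constant factor, however, and we give a direct argument that achieves this.

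Section~\ref{sec:key} finds the heavy ball, Section~\ref{sec:greedy} builds the partition, and Section~\ref{sec:lower} proves the lower bound. Fix $q$ and $p$ as in Theorem~\ref{thm:schatten}. In this section, $c,C>0$ depend only on $p$ and may change from line to line. We write $\mc B$ for the closed unit ball of $\R^m$, $t_+=\max(t,0)$, and $\log_+t=\log\max(t,1)$.

\subsection{Key estimate}\label{sec:key}

\begin{proposition}\label{prop:key}
There are $c_0\in(0,1)$ and $R_0\ge1$, depending only on $p$, with the following property. Let $R\ge R_0$, let $A\succeq0$ satisfy $\tr A^p\le2epR$, and let $\nu$ be a probability measure on $\mc B$. Then there is $a\in\R^m$ such that
\[\nu\big\{x:\|A^{1/2}x-a\|_2^2\le1+1/R\big\}\ge\frac{c_0e^{-R}}{\sqrt R}.\]
\end{proposition}

We choose the direction and the length of $a$ separately. The direction comes from the following lemma, which says that a suitable random line has a good chance of passing within distance $1$ of any given point of an ellipsoid.

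\begin{lemma}\label{lem:direction}
Let $W\succeq I$ and $F=\frac12\log\det W$. There is a random unit vector $v$ such that for every $z$ with $z^TW^{-1}z\le1$,
\[\P\Big[\ip zv\ge\sqrt{(\|z\|_2^2-1)_+}\Big]\ge\frac{ce^{-F}}{\sqrt{1+F}}.\]
\end{lemma}

\begin{proof}
Let $S=W-I$ and $v=S^{1/2}g/\|S^{1/2}g\|_2$, where $g$ is a standard Gaussian vector. If $S=0$, let $v$ be uniform on the sphere instead. When $\|z\|_2\le1$, the probability is at least $1/2$ by symmetry. So assume that $\|z\|_2>1$, which forces $S\ne0$. Set
\[u=S^{1/2}z,\qquad\tau=u^TW^{-1}u=\|z\|_2^2-z^TW^{-1}z\ge\|z\|_2^2-1>0,\qquad M=\frac{uu^T}\tau-S.\]
If $g^TMg\ge0$, then $\ip zv^2=\ip ug^2/g^TSg\ge\tau$. By symmetry, the probability in the lemma is thus at least $\frac12\P[g^TMg\ge0]$.

The matrix $M$ has the eigenvalue $1$, because
\[MW^{-1}u=u-SW^{-1}u=W^{-1}u.\]
Let $g_0$ be the coordinate of $g$ along this eigenvector, and let $g_\perp$ be the orthogonal component. Then
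\[g^TMg=g_0^2+g_\perp^TMg_\perp\ge g_0^2-Q,\qquad Q:=g_\perp^TSg_\perp.\]
We can write $Q=\sum_{i=1}^{m-1}\sigma_ig_i^2$, where the $g_i$ are independent standard Gaussians, independent of $g_0$, and the $\sigma_i\ge0$ are the eigenvalues of the compression of $S$ to a hyperplane. By Cauchy interlacing, $\prod_i(1+\sigma_i)\le\det W=e^{2F}$. The Gaussian tail bound $\P[g_0^2\ge s]\ge ce^{-s/2}(1+s)^{-1/2}$ now gives
\[\P[g_0^2\ge Q]\ge c\,\E\frac{e^{-Q/2}}{\sqrt{1+Q}}=c\prod_i(1+\sigma_i)^{-1/2}\cdot\widetilde\E\frac1{\sqrt{1+Q}},\]
where under $\widetilde\E$ the variable $g_i$ has variance $1/(1+\sigma_i)$. Finally,
\[\widetilde\E Q=\sum_i\frac{\sigma_i}{1+\sigma_i}\le\sum_i\log(1+\sigma_i)\le2F,\]
and the lemma follows from Jensen's inequality.
\end{proof}

The length of $a$ must be chosen to within $R^{-1/2}$. Pigeonholing over all possible lengths would lose a power of $R$ and spoil the second-order term. We avoid this by showing that points which call for an atypical length lie in a smaller ellipsoid. With $A$ and $R$ as in Proposition~\ref{prop:key}, put
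\[\rho(x)=\sqrt{(x^TAx-1)_+},\qquad t_0=e^{1/p},\qquad\rho_0=\sqrt{t_0-1},\]
and divide $\mc B$ into the layers
\[\mc B_j=\{x\in\mc B:j\le\sqrt R\,(\rho(x)-\rho_0)<j+1\},\qquad j\in\mathbb Z.\]

\begin{lemma}\label{lem:layers}
Suppose that $R_0$ is large enough and that $\mc B_j\ne\emptyset$. Then there is $W\succeq I$ such that $z^TW^{-1}z\le1$ for all $z\in A^{1/2}\mc B_j$, and
\[\tfrac12\log\det W\le R+C-\log(1+j^2).\]
\end{lemma}

\begin{proof}
We may assume that $A=\diag(w_1,\dots,w_m)$ with $w_1\ge\dots\ge w_m\ge0$. Let $f(w)=w^p/(ep)$, so that $\sum_if(w_i)\le2R$. The convex function $f$ is tangent to $\log$ at $t_0$. In particular, $\log_+w\le f(w)$ for all $w\ge0$.

\emph{Case I: $w_1>\sqrt R/2$.} Take $W=\diag(\max(w_i,1))$, which works for all of $\mc B$. Since $f(w_1)-\log w_1\ge c\sqrt R$, we have $\frac12\log\det W\le R-c\sqrt R$. This suffices, because $\rho(x)^2\le w_1\le CR$ on $\mc B$ and hence $|j|\le CR$.

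\emph{Case II: $w_1\le\sqrt R/2$.} Let $s=-R^{-1/2}$ if $j\ge0$, and $s=R^{-1/2}$ if $j<0$. Put
\[\eta=\rho_0(|j|-1)_+/R,\qquad\beta=1+st_0-\eta.\]
Let $x\in\mc B_j$. If $j\ge0$, then $x^TAx-t_0=\rho(x)^2-\rho_0^2\ge\rho_0j/\sqrt R$. If $j<0$, then $x^TAx-t_0\le\rho(x)^2-\rho_0^2\le-\rho_0(|j|-1)/\sqrt R$. In both cases,
\begin{equation}\label{eq:tilt}
\sum_i(1+sw_i)x_i^2\le1+s\,x^TAx\le\beta.
\end{equation}
As $|s|w_1\le1/2$ and $|s|t_0\le1/2$, it follows that $1/2\le\beta\le3/2$ and $\eta\le1$. For $0\le w\le\sqrt R/2$, write $w'=\beta w/(1+sw)\le3w$. Take $W=\diag(\max(w_i',1))$. By \eqref{eq:tilt}, we have $z^TW^{-1}z\le1$ on $A^{1/2}\mc B_j$.

We claim that for some $c\le1/2$ and all $0\le w\le\sqrt R/2$,
\begin{equation}\label{eq:pointwise}
\log_+w'\le f(w)\,(1+C/R-c\eta).
\end{equation}
The right side is at least $f(w)/2$. Fix $M>t_0$, depending only on $p$, such that $\log(3w)\le f(w)/2$ for $w\ge M$. Then \eqref{eq:pointwise} holds when $w\le1/3$ or $w\ge M$. On $[1/3,M]$, the second derivative of $f-\log$ is at least $M^{-2}$, so
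\[\log w\le f(w)-\frac{(w-t_0)^2}{2M^2}.\]
Moreover,
\[\log\frac\beta{1+sw}\le\frac{s(t_0-w)-\eta}{1+sw}\le2|s||w-t_0|-\frac{2\eta}3.\]
Adding these two inequalities gives $\log w'\le f(w)+2M^2/R-2\eta/3$. Since $f$ lies between two positive constants on $[1/3,M]$, the claim follows.

Summing \eqref{eq:pointwise} over the $w_i$, we get $\frac12\log\det W\le R+C-c\rho_0(|j|-1)_+$, which implies the stated bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Since $\sum_j(1+j^2)^{-1}<\infty$, some layer satisfies $\nu(\mc B_j)\ge c/(1+j^2)$. Take $W$ from Lemma~\ref{lem:layers} and $v$ from Lemma~\ref{lem:direction}. For each $x\in\mc B_j$, the event $\ip{A^{1/2}x}v\ge\rho(x)$ has probability at least $c(1+j^2)e^{-R}/\sqrt R$. By Fubini's theorem, we can fix $v$ so that this event holds on a subset of $\mc B_j$ of $\nu$-measure at least $ce^{-R}/\sqrt R$.

Let $\rho_*=(\rho_0+j/\sqrt R)_+$ and $a=\rho_*v$. For $x$ in the subset just found,
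\[\|A^{1/2}x-a\|_2^2\le1+\rho(x)^2-2\rho_*\rho(x)+\rho_*^2=1+(\rho(x)-\rho_*)^2\le1+1/R.\qedhere\]
\end{proof}

\subsection{Finishing the proof of the upper bound}\label{sec:greedy}

Put $b(R)=(1+1/R)(2epR)^{-1/p}$. We use Proposition~\ref{prop:key} in the following rescaled form. For every $A\succeq0$, every $R\ge R_0$, and every $\nu$, there is a set of $\nu$-measure at least $c_0e^{-R}/\sqrt R$ such that the covariance matrix $\Gamma$ of any distribution on this set satisfies
\begin{equation}\label{eq:ball}
\tr(A\Gamma)\le b(R)\|A\|_{S_p}.
\end{equation}
This holds because the mean squared distance of a random vector from its mean is at most its mean squared distance from any other point.

The loss always has trace at most $1$, so we may assume that $k$ is large. Let $\mu$ be the law of $X$, and set
\[N=k-1,\qquad R=\Lambda_k-\log(2/c_0).\]
First make each atom of mass at least $1/N$ a cell by itself. These cells contribute nothing to the loss.

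We now choose further cells $C_1,C_2,\dots$ in turn. Let $\alpha_t=\mu(C_t)$, and let $\Gamma_t$ be the covariance matrix of $X$ conditioned on $C_t$. Let $U_t$ be the set that is still unassigned before step $t$, and let $u_t=\mu(U_t)$. We stop at the first time $T$ with $u_T\le(\log k)^{-2}$, and make $U_T$ the last cell. For $t<T$, put
\[R_t=R+\log u_t\in[R/2,R],\qquad b_t=b(R_t).\]
For $t\le T$, put
\[L_t=\sum_{i<t}\alpha_i\Gamma_i,\qquad\beta_t=\sum_{i<t}\alpha_ib_i.\]
Thus $L_t$ is the loss so far, and $\beta_t$ is the budget for it.

Let $P_t$ be the symmetric matrix with $\|P_t\|_{S_q}\le\beta_t$ that is closest to $L_t$ in the Frobenius norm, and let $A_t=L_t-P_t$. The minimizer is unique, so it is invariant under sign changes in an eigenbasis of $L_t$, and hence diagonal in that basis. Its entries lie between $0$ and those of $L_t$, since otherwise truncating them would bring it closer to $L_t$. Therefore $0\preceq P_t,A_t\preceq L_t$. Also, $P_t$ maximizes $\tr(A_t\,\cdot\,)$ over the ball onto which we project, so
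\begin{equation}\label{eq:dual}
\tr(A_tP_t)=\beta_t\|A_t\|_{S_p}.
\end{equation}

To choose $C_t$, apply \eqref{eq:ball} to $A_t$, $R_t$, and the measure $\mu$ conditioned on $U_t$. We obtain a subset of $U_t$ whose $\mu$-measure is at least
\[u_t\cdot\frac{c_0e^{-R_t}}{\sqrt{R_t}}\ge\frac{c_0e^{-R}}{\sqrt{\log k}}=\frac2k\ge\frac1N.\]
All remaining atoms have mass less than $1/N$, so this subset contains a Borel set $C_t$ with $1/N\le\alpha_t\le2/N$. By \eqref{eq:ball},
\begin{equation}\label{eq:step}
\tr(A_t\Gamma_t)\le b_t\|A_t\|_{S_p}.
\end{equation}
Every cell other than the last has mass at least $1/N$, so there are at most $k$ cells in total.

It remains to bound the loss. Let $K_1=0$, and let $K_t=(b_t/\beta_t)P_t$ for $t>1$. Then $\|P_t+\alpha_tK_t\|_{S_q}\le\beta_{t+1}$. By \eqref{eq:dual} and \eqref{eq:step}, $\tr(A_t(\Gamma_t-K_t))\le0$. Furthermore, $\|\Gamma_t\|_{\F}\le\tr\Gamma_t\le1$ and, for $t>1$,
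\[\|K_t\|_{\F}\le\frac{b_t\tr L_t}{\beta_t}\le\frac{b(R/2)}{b(R)}\le4.\]
Using $P_t+\alpha_tK_t$ as a competitor for $P_{t+1}$, we find that
\[\|A_{t+1}\|_{\F}^2\le\|A_t+\alpha_t(\Gamma_t-K_t)\|_{\F}^2\le\|A_t\|_{\F}^2+25\alpha_t^2.\]
Hence $\|A_T\|_{\F}^2\le50/N$. Since $\tr A_T\le1$, this gives
\[\|A_T\|_{S_q}\le\|A_T\|_{S_\infty}^{1/p}\le(50/N)^{1/(2p)}.\]

As for the budget, we have $b_t\le(2epR)^{-1/p}\big(1+C(1+\log(1/u_t))/R\big)$. Because $u_{t+1}=u_t-\alpha_t$,
\[\sum_{t<T}\alpha_t\log(1/u_t)\le\int_0^1\log(1/u)\,du=1.\]
It follows that $\beta_T\le(1+C/R)(2epR)^{-1/p}$. The last cell contributes a matrix of trace at most $u_T$ to the loss. Altogether,
\[\|\Sigma_X-\Sigma_Y\|_{S_q}\le\beta_T+\Big(\frac{50}N\Big)^{1/(2p)}+\frac1{(\log k)^2}\le\Big(1+\frac C{\log k}\Big)(2ep\Lambda_k)^{-1/p},\]
as required.\qed

\begin{remark}
For the Frobenius norm, $A_t$ is just a multiple of $L_t$. If $X$ is supported on $n$ points, the construction is then a randomized algorithm that runs in expected time polynomial in $n$, $m$, and $k$, assuming exact real arithmetic. Indeed, the layer and the matrix $W$ are explicit. Each sample of $v$ captures at least half of the guaranteed mass with probability at least $1/k$, and halving $c_0$ affects only the constant $C$.
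\end{remark}

\subsection{The lower bound}\label{sec:lower}

Again we may assume that $k$ is large. Let $X$ be uniform on the unit sphere of $\R^n$, where $n=\lceil2p\Lambda_k\rceil$, and let $\tau=\sqrt{1-e^{-1/p}}$. The first coordinate $X_1$ has density at most $\sqrt n\,(1-s^2)^{(n-3)/2}$. For $s\ge\tau$, we have $1-s^2\le e^{-1/p}e^{-2\tau(s-\tau)}$. Therefore
\[\delta:=\E(X_1-\tau)_+\le\frac{\sqrt n\,e^{-(n-3)/(2p)}}{\tau^2(n-3)^2}\le Cn^{-3/2}e^{-\Lambda_k}\le\frac C{kn}.\]

Consider a cell of probability $\alpha$ with centroid $y\ne0$. Integrating $\ip X{y/\|y\|_2}-\tau$ over the cell and using rotation invariance, we get $\alpha(\|y\|_2-\tau)_+\le\delta$. Since $\|y\|_2\le1$, we also have $\|y\|_2^2\le\tau^2+2(\|y\|_2-\tau)_+$. Summing over at most $k$ cells gives $\E\|Y\|_2^2\le\tau^2+2k\delta$, and so
\[\tr(\Sigma_X-\Sigma_Y)=1-\E\|Y\|_2^2\ge e^{-1/p}-C/n.\]
By H\"older's inequality,
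\[\|\Sigma_X-\Sigma_Y\|_{S_q}\ge n^{-1/p}\tr(\Sigma_X-\Sigma_Y)\ge\Big(1-\frac C{\log k}\Big)(2ep\Lambda_k)^{-1/p}.\]
This completes the proof of Theorems~\ref{thm:main} and~\ref{thm:schatten}.\qed

\section{Proof of Theorem \ref{thm:moments}}\label{sec:moments}

The tensor $x^{\otimes d}$ varies slowly on a cap of the ball of height about $1/d$, while points that do not share such a cap have nearly orthogonal tensor powers. We therefore begin by cutting the distribution into caps whose heights are adapted to the local mass. For any given $d$, the tall caps turn out to contribute very little. Inside a short cap, we expand $x^{\otimes d}$ around the centroids of a coarse partition, obtained by the hyperplane rounding of \cite{BSV23}. Only the quadratic term of the expansion matters, and Theorem~\ref{thm:main} controls it.

Section~\ref{sec:cap} treats a single cap, and Section~\ref{sec:finish} assembles the pieces. In this section all constants are absolute, and $\ell=\lceil\log k\rceil$. The left side of \eqref{eq:moments} is at most $2$, so we may assume that $k$ is large. A prime on a random variable denotes an independent copy of the whole probability space.

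\subsection{Key estimate}\label{sec:cap}

A \emph{cap of height $h$} is a set $\{x\in\mc B:\ip x\omega\ge1-h\}$, where $\omega$ is a unit vector. Points $x,x'$ of this cap satisfy
\begin{equation}\label{eq:cap}
\|x-\omega\|_2^2\le2h,\qquad\ip x{x'}=\ip{x-\omega}{x'-\omega}+\ip x\omega+\ip{x'}\omega-1\ge1-4h.
\end{equation}

\begin{proposition}\label{prop:cap}
Suppose that $X$ takes values in a cap of height $h$. There is a partition into at most $k/(2\ell^2)$ sets such that \eqref{eq:moments} holds for every sigma-algebra $\mc F$ containing the partition and every $d\ge2$ with $dh\le2\log\ell$.
\end{proposition}

We may assume that $h>0$. The coarse partition is supplied by the next lemma. It adapts \cite[Theorems~3.1 and~4.1]{BSV23} to a cap, and its proof follows theirs.

\begin{lemma}\label{lem:coarse}
For every integer $r\ge1$, there is a sigma-algebra $\mc G$, generated by a partition of the cap into at most $r^22^r$ sets, such that $Z=\E[X\mid\mc G]$ satisfies
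\[\|\ip X{X'}-\ip Z{Z'}\|_{L^6}\le Ch/\sqrt r.\]
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_r$ be independent standard Gaussian vectors. Classify a point $x$ by the $r$ signs $\sgn\ip{x-\omega}{g_i}$, by the value of $\|x-\omega\|_2$ to within $\sqrt{2h}/r$, and by the value of $\ip x\omega$ to within $h/r$. Grothendieck's identity states that
\[\ip a{a'}=\|a\|_2\|a'\|_2\sin\Big(\frac\pi2\,\E\big[\sgn\ip a{g_1}\sgn\ip{a'}{g_1}\big]\Big).\]
Insert this into \eqref{eq:cap} with $a=x-\omega$ and $a'=x'-\omega$. Replace the expectation by the average over $g_1,\dots,g_r$, and replace the norms and the inner products with $\omega$ by their rounded values. The result $H(x,x')$ depends only on the cells of $x$ and $x'$.

An average of $r$ independent signs has sixth central moment $O(r^{-3})$. Hence $\E_g|\ip x{x'}-H(x,x')|^6\le Ch^6r^{-3}$ for all $x,x'$. By Fubini's theorem, we can fix the $g_i$ so that $\|\ip X{X'}-H(X,X')\|_{L^6}\le Ch/\sqrt r$. Finally, $\ip Z{Z'}$ is the conditional expectation of $\ip X{X'}$ given $\mc G\otimes\mc G$. Since conditional expectation contracts $L^6$, replacing $H(X,X')$ by $\ip Z{Z'}$ at most doubles the error.
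\end{proof}

For a vector $z$ and a symmetric matrix $L$, let $Q_d(z,L)=\sum_{1\le i<j\le d}T_{ij}$, where $T_{ij}$ is the tensor product with $L$ in positions $i,j$ and $z$ in the other $d-2$ positions. Thus $Q_d(z,vv^T)$ is the part of $(z+v)^{\otimes d}$ that is quadratic in $v$. To compute its norm, sort the products $\ip{T_{ij}}{T_{i'j'}}$ according to whether the two pairs share two, one, or no indices. For $\|z\|_2\le1$, this gives
\begin{equation}\label{eq:Q}
\|Q_d(z,L)\|_{\F}^2\le\binom d2\|z\|_2^{2(d-2)}\|L\|_{\F}^2+d^3\|Lz\|_2^2+d^4(z^TLz)^2.
\end{equation}

\begin{lemma}\label{lem:taylor}
Let $\mc G$ and $Z$ be as in Lemma~\ref{lem:coarse}. Let $\mc H\supseteq\mc G$ be any sigma-algebra, and put $V=\E[X\mid\mc H]-Z$. If $dh\le\sqrt r$, then
\[\big\|\E(Z+V)^{\otimes d}-\E Z^{\otimes d}-\E Q_d(Z,VV^T)\big\|_{\F}\le C(dh/\sqrt r)^{3/2}.\]
\end{lemma}

\begin{proof}
Let $\phi(s)=\E(Z+sV)^{\otimes d}$. Since $\E[V\mid\mc G]=0$, the first derivative of $\phi$ vanishes at $0$. The second derivative at $0$ is $2\E Q_d(Z,VV^T)$. By Taylor's theorem, it suffices to bound $\|\phi^{(3)}(s)\|_{\F}$ for $s\in[0,1]$. Put $G(s,t)=\ip{Z+sV}{Z'+tV'}$. Then $\ip{\phi(s)}{\phi(t)}=\E G(s,t)^d$, and so
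\[\|\phi^{(3)}(s)\|_{\F}^2=\E\,\partial_s^3\partial_t^3G(s,t)^d\big|_{t=s}.\]

On $[0,1]^2$ we have $|G|\le1$, because $Z+sV$ is a convex combination of points of $\mc B$. The function $G$ is affine in each variable. Its only nonzero derivatives are thus $\partial_sG$, $\partial_tG$, and $\partial_s\partial_tG$, and each is at most
\[M:=|\ip V{Z'}|+|\ip Z{V'}|+|\ip V{V'}|\]
in absolute value. By the chain rule, $\partial_s^3\partial_t^3G^d$ is a sum of a bounded number of terms. Each term is $d(d-1)\cdots(d-j+1)G^{d-j}$ times a product of $j$ of these derivatives, for some $j$ with $3\le j\le\min(6,d)$. Hence
\[\|\phi^{(3)}(s)\|_{\F}^2\le C\sum_{j=3}^6\E(dM)^j.\]

The conditional expectations of $\ip X{X'}-\ip Z{Z'}$ given $\mc H\otimes\mc G$, $\mc G\otimes\mc H$, and $\mc H\otimes\mc H$ are, respectively,
\[\ip V{Z'},\qquad\ip Z{V'},\qquad\ip V{Z'}+\ip Z{V'}+\ip V{V'}.\]
Lemma~\ref{lem:coarse} therefore gives $\|M\|_{L^6}\le Ch/\sqrt r$. Since $dh\le\sqrt r$, we conclude that $\|\phi^{(3)}(s)\|_{\F}^2\le C(dh/\sqrt r)^3$.
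\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cap}]
Let $r=\lceil\ell^{5/6}\rceil$ and $k'=\lfloor k/(2\ell^3r^22^r)\rfloor$, so that $\log k'=\log k-O(\ell^{5/6})$. The upper bound of Theorem~\ref{thm:main} for $k'$ sets, which we denote by $\Delta$, then satisfies
\[\Delta\le(4e\log k)^{-1/2}+C\ell^{-2/3}\le1.\]

Take $\mc G$ from Lemma~\ref{lem:coarse}, and consider one of its cells, with centroid $z$. The point $z$ lies in the cap, so \eqref{eq:cap} gives $\ip xz\in[1-4h,1]$ on the cell. Cut the cell into $\ell$ slabs of the form $a\le\ip xz\le a+4h/\ell$, assigning boundary points arbitrarily. On such a slab,
\begin{equation}\label{eq:slab}
\|x-z\|_2^2\le\sigma^2:=1+\|z\|_2^2-2a\le1+\|z\|_2^2-2\ip xz+8h/\ell.
\end{equation}
Apply Theorem~\ref{thm:main} to $(X-z)/\sigma$, conditioned on the slab. This cuts the slab into at most $k'$ sets, with a covariance loss of Frobenius norm at most $\sigma^2\Delta$. (If $\sigma=0$, no cutting is needed.) In total we have at most $r^22^r\ell k'\le k/(2\ell^2)$ sets, and the construction does not depend on $d$.

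Now let $\mc F$ contain this partition, let $Y=\E[X\mid\mc F]$, and suppose that $dh\le2\log\ell$. Set
\[L=\E[(X-Y)(X-Y)^T\mid\mc G]=\E[(X-Z)(X-Z)^T-(Y-Z)(Y-Z)^T\mid\mc G].\]
Apply Lemma~\ref{lem:taylor} once with the full sigma-algebra and once with $\mc F$, and subtract. This yields
\begin{equation}\label{eq:reduce}
\|\E X^{\otimes d}-\E Y^{\otimes d}\|_{\F}\le\E\|Q_d(Z,L)\|_{\F}+C(\log\ell)^{3/2}\ell^{-5/8}.
\end{equation}

We bound $Q_d(z,L)$ on a cell of $\mc G$ with centroid $z$. Recall that enlarging the sigma-algebra decreases the loss in the Loewner order, and hence in the Frobenius norm. The average of $\ip Xz$ over the cell is $\|z\|_2^2$. Averaging \eqref{eq:slab} over the cell therefore shows that
\[\|L\|_{\F}\le(1-\|z\|_2^2+8h/\ell)\Delta.\]
Next, $|\ip{X-Y}z|\le4h/\ell$ because $\mc F$ determines the slab, and $\tr L\le2h$ by \eqref{eq:cap}. Consequently,
\[z^TLz\le16h^2/\ell^2,\qquad\|Lz\|_2^2\le(\tr L)\,z^TLz\le32h^3/\ell^2.\]
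Insert these estimates into \eqref{eq:Q}, and use \eqref{eq:kappa} with $s=1-\|z\|_2^2$. We obtain
\[\|Q_d(z,L)\|_{\F}\le\binom d2^{1/2}\|z\|_2^{d-2}(1-\|z\|_2^2)\Delta+\frac{C(1+dh)^2}\ell\le\kappa_d\Delta+\frac{C(\log\ell)^2}\ell.\]
Together with \eqref{eq:reduce}, this proves the proposition.
\end{proof}

\subsection{Finishing the proof}\label{sec:finish}

Let $\mu$ be the law of $X$. As long as the unassigned part of $\mc B$ has mass at least $\ell^{-2}$, choose a cap of least height among those that contain at least $\ell^{-2}$ of the unassigned mass. The minimum is attained, by compactness and the fact that caps are closed. Make the unassigned part of this cap a new piece. This produces at most $\ell^2$ pieces $D_1,D_2,\dots$, lying in caps of heights $h_1\le h_2\le\cdots$, and a leftover set of mass less than $\ell^{-2}$.

Partition each $D_i$ by applying Proposition~\ref{prop:cap} to $X$ conditioned on $D_i$. Keep the leftover set, together with the complement of $\mc B$, as one cell. This gives at most $k/2+1\le k$ cells, chosen without reference to $d$. Let $\mc F$ be any sigma-algebra containing them, and let $Y=\E[X\mid\mc F]$.

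Fix $d\ge2$, and put $h_*=2(\log\ell)/d$. Conditioned on any $D_i$ with $h_i\le h_*$, the bound \eqref{eq:moments} holds by Proposition~\ref{prop:cap}. Let $D$ be the union of the other pieces and the leftover set. By the triangle inequality, it suffices to show that $D$ contributes $O(1/\ell)$ to the left side of \eqref{eq:moments}.

The set $D$ is exactly the unassigned set at the moment when the chosen height first exceeds $h_*$, or when the process stops. Hence every cap of height $h_*$ meets $D$ in a set of mass less than $\ell^{-2}$. For each $x\in\mc B$, the set $\{x'\in\mc B:|\ip x{x'}|\ge1-h_*\}$ is covered by two such caps. Outside this set, $|\ip x{x'}|^d\le e^{-dh_*}=\ell^{-2}$. Writing $\xi$ and $\xi'$ for the indicators of $X\in D$ and $X'\in D$, we get
\[\|\E\,\xi X^{\otimes d}\|_{\F}^2\le\E\,\xi\xi'|\ip X{X'}|^d\le3\ell^{-2}.\]
The variable $\xi$ is $\mc F$-measurable, and $\ip Y{Y'}=\E[\ip X{X'}\mid\mc F\otimes\mc F]$. So by Jensen's inequality,
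\[\|\E\,\xi Y^{\otimes d}\|_{\F}^2\le\E\,\xi\xi'|\ip Y{Y'}|^d\le\E\,\xi\xi'|\ip X{X'}|^d\le3\ell^{-2}.\]
Thus $D$ contributes at most $2\sqrt3/\ell$, and \eqref{eq:moments} is proved.

For the converse, let $\Theta$ be uniform on the unit sphere of $\R^n$ with $n=\lceil4\Lambda_k\rceil$, and let
\[X=\big(\sqrt{1-2/d},\ \sqrt{2/d}\;\Theta\big)\in\R^{1+n}.\]
For any partition, the first coordinate of $Y$ is again $\sqrt{1-2/d}$. Consider the entries of $\E X^{\otimes d}-\E Y^{\otimes d}$ in which exactly $d-2$ of the indices refer to the first coordinate. They form $\binom d2$ disjoint blocks, each equal to $(2/d)(1-2/d)^{(d-2)/2}$ times the covariance loss of $\Theta$. By the lower bound in Theorem~\ref{thm:main} and the inequality $\Lambda_k\le\log k$,
\[\|\E X^{\otimes d}-\E Y^{\otimes d}\|_{\F}\ge\kappa_d\,\|\Sigma_\Theta-\Sigma_{\E[\Theta\mid\mc F]}\|_{\F}\ge\Big(1-\frac C{\log k}\Big)\frac{\kappa_d}{\sqrt{4e\log k}}.\]
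This completes the proof of Theorem~\ref{thm:moments}.\qed

\end{document}
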